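# Low-temperature nucleation in the kinetic Ising model under attractive dynamics: exponents and prefactors in every dimension, including resonant fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the low-temperature metastable lifetime $\langle\tau\rangle\simeq Ae^{\beta\Gamma}$ of the Ising lattice gas on the $d$-dimensional hypercubic lattice, for attractive spin-flip dynamics that obey detailed balance. These include the transition dynamics approximation, the one-step dynamic, and the standard and soft Glauber dynamics. We prove that only two of the transition rates matter, and we obtain $\Gamma$ for every $d\ge2$, every field $0<|H|<2d$, and every local barrier. For $0<|H|<1$, under one further condition that all these dynamics meet, $A$ is the resistance of an explicit nested network. This result includes the resonant fields, at which the critical droplet has no unique size. On the square lattice the prefactor at these fields is given by a ratio of Bessel functions.

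## I. INTRODUCTION

Kinetic Monte Carlo studies of magnetization reversal, adsorption, and crystal growth all need transition rates, and detailed balance does not fix them. It is therefore important to know which features of the rates determine the nucleation rate. The kinetic Ising model at very low temperature is a natural place to settle this question.

The system starts with all spins opposed to a field $H$ and evolves until its magnetization changes sign. At large inverse temperature $\beta$, the inverse nucleation rate per site has the form
$$\langle\tau\rangle\simeq Ae^{\beta\Gamma}.\tag{1}$$
For the Metropolis dynamic, $\Gamma$ equals the energy $E^*$ of the critical droplet. This was proved by Neves and Schonmann [1] for $d=2$ and by Ben Arous and Cerf [2] for $d=3$. Bovier and Manzo [3] introduced the calculation of $A$ from capacities and applied it in these two dimensions, away from a discrete set of fields (see also Ref. [4]). For more general rates, the exponent can be characterized by a variational problem over paths [5].

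Park *et al.* [6] showed that $\Gamma\ne E^*$ for the soft Glauber dynamic. Buendía, Rikvold, Park, and Novotny [7] then studied two dynamics with a local barrier $\Delta$: the transition dynamics approximation (TDA) [8] and the one-step dynamic (OSD) [9]. They found $\Gamma$ and $A$ for $d=2$, $|H|>1$, and $\Delta<1$ from truncated Markov chains and simulations, and they predicted that both would also depend on the dynamic on the cubic lattice.

The fields excluded in Ref. [3] pose a separate problem. In two dimensions they are the fields with integer $2/|H|$, where the saddle is degenerate. Manzo *et al.* [10] analyzed the structure of this saddle. Shneidman and Nita [11] discovered that the prefactor has peaks there, and they estimated peak heights from clusters of up to nine sites. Shneidman [12] treated arbitrary fields along the lowest-energy path, but that path alone does not give the heights correctly [11]. We know of no previous closed form for them.

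Here we obtain $\Gamma$ for all attractive dynamics in all dimensions. We also obtain $A$ in all dimensions throughout the range $0<|H|<1$ left open in Ref. [7], with no exceptional fields.

Section II defines the model and dynamics. Section III A gives the exponent, and Sec. III B states and evaluates the prefactor. The necessary geometry is developed in Sec. III C, and the proof is completed in Sec. III D. Section IV contains our conclusions.

## II. MODEL AND DYNAMICS

The Hamiltonian is $\mathcal H=-\sum_{\langle x,y\rangle}\sigma_x\sigma_y-H\sum_x\sigma_x$, on a periodic lattice of $N=L^d$ sites. We write $h=|H|$ and identify a configuration with its set $S$ of overturned spins. Its energy above the metastable state is $2e(S)$, where
$$e(S)=P(S)-h|S|$$
and $P(S)$ counts the bonds between $S$ and its complement. The perimeter $P$, and hence $e$, is submodular:
$$P(S\cup S')+P(S\cap S')\le P(S)+P(S').\tag{2}$$
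Equality holds only if no bond joins $S\setminus S'$ to $S'\setminus S$.

A site $x\notin S$ has *class* $j$ if it has $d-j$ neighbors in $S$. The transition $S\to S+x$ then has rate $g_j>0$, and its reverse has rate $s_j$. Detailed balance reads $g_j/s_j=e^{-2\beta(2j-h)}$. The dynamic is *attractive* if $g_j$ is nonincreasing and $s_j$ is nondecreasing in $j$. The rates may depend on $\beta$ in any way.

The two Arrhenius dynamics are attractive for all $\Delta\ge0$. For an energy change $\Delta E$ their rates are
$$W_{\rm TDA}=\frac1{[1+e^{\beta(\Delta E/2+\Delta)}][1+e^{\beta(\Delta E/2-\Delta)}]},\qquad W_{\rm OSD}=e^{-\beta(\Delta+\Delta E/2)}.$$
Also attractive are the Metropolis and Glauber dynamics, the soft Glauber dynamic [6] with $g_j=[(1+e^{4\beta j})(1+e^{-2\beta h})]^{-1}$, and the constant-adsorption dynamic [11] with $g_j=1$.

Let $\mathcal Z=\{S:|S|\ge N/2\}$. We define $\langle\tau\rangle$ as $N$ times the mean first-passage time from $\emptyset$ to $\mathcal Z$. It is thus measured in single Monte Carlo steps, as in Ref. [7].

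With $\mu(S)=e^{-2\beta e(S)}$, give the edge $(S,S+x)$ the conductance $c=\mu(S)g_j=\mu(S+x)s_j$. Let "cap" denote effective conductance, and let $q(S)$ be the probability of reaching $\emptyset$ before $\mathcal Z$. Then [4]
$$\langle\tau\rangle=\frac{N\sum_S\mu(S)q(S)}{{\rm cap}(\emptyset,\mathcal Z)},\qquad q(S)\le\frac{{\rm cap}(S,\emptyset)}{{\rm cap}(S,\mathcal Z)}.\tag{3}$$
Any $f$ with $f(\emptyset)=0$ and $f=1$ on $\mathcal Z$ gives the upper bound ${\rm cap}(\emptyset,\mathcal Z)\le\sum c\,(\nabla f)^2$. Any unit current gives a lower bound, the inverse of its dissipation.

We also use the edge-isoperimetric theorem [13,14]. A *quasi-cube* is a box whose sides differ by at most one. Each quasi-cube arises from the previous one by adding a layer on a largest face. Let $p_r(n)$ be the least perimeter of $n$ sites in $\mathbb Z^r$, with $p_r(0)=0$ and $p_0=0$. Then
$$p_r(n)=P(Q)+p_{r-1}(n-|Q|),\tag{4}$$
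where $Q$ is the largest quasi-cube with $|Q|\le n$. The minimum is attained by nested *standard sets* $I_n$. These include the quasi-cubes and are down-sets of the positive orthant.

Gluing two minimizers together shows that $p_r$ is strictly subadditive for $r\ge1$. We put $\varepsilon_r(n)=p_r(n)-hn$. The perimeter and energy of an $r$-dimensional box are always computed in $\mathbb Z^r$. Finally, $L$ is taken so large that the bounded droplets considered below can be regarded as subsets of $\mathbb Z^d$.

## III. RESULTS

We proceed in two stages. Cutting configuration space at a fixed droplet volume gives the exponent. A finer decomposition then reduces the weak-field problem to a resistor network.

### A. The exponent

Let $\gamma=\max_n\varepsilon_d(n)$, so that $E^*=2\gamma$. With $i=\lfloor h/2\rfloor$, define
$$g=g_i,\qquad s=s_{i+1},\qquad c_*=e^{-2\beta\gamma}\min(s,g).$$

**Theorem 1.** *Let $0<h<2d$ and let $L$ be sufficiently large. For every attractive dynamic, as $\beta\to\infty$, we have $\langle\tau\rangle\sim N/{\rm cap}(\emptyset,\mathcal Z)$, and $c_*\langle\tau\rangle$ stays between two positive constants.*

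*Proof.* Consider an edge $(S,S+x)$ whose endpoints have energies $e$ and $e'$. Attractiveness and detailed balance give
$$c\le s\,e^{-2\beta\min\{e+2i+2-h,\;e'\}},\tag{5}$$
$$c\le g\,e^{-2\beta\min\{e,\;e'+h-2i\}},\tag{6}$$
$$c\ge\min(s,g)\,e^{-2\beta\max\{e,e'\}}.\tag{7}$$
For Eq. (5), use $g_j\le g_{i+1}$ if $j>i$ and $s_j\le s$ otherwise. For Eq. (6), use $g_j\le g$ if $j\ge i$ and $s_j\le s_i$ otherwise. For Eq. (7), use $s_j\ge s$ if $j>i$ and $g_j\ge g$ otherwise.

By Eq. (4) and induction on the dimension, the increments of $p_d$ never drop by more than 2 from one step to the next. Let $n^*$ be the first maximizer of $\varepsilon_d$. The increment into $n^*$ exceeds $h$ and the next one does not, so they equal $2i+2$ and $2i$.

Equation (5) now bounds every edge between volumes $n^*-1$ and $n^*$ by $se^{-2\beta\gamma}$. Equation (6) bounds every edge between volumes $n^*$ and $n^*+1$ by $ge^{-2\beta\gamma}$. Hence the capacity between $\emptyset$ and the configurations of volume greater than $n^*$ is $O(c_*)$.

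Next we exclude deeper traps, adapting an argument in Ref. [3] that is credited there to Olivieri. Let $n_0$ be the first $n\ge1$ with $\varepsilon_d(n)\le0$. Subadditivity gives $n_0>n^*$. Put $\eta=\min_{1\le n<n_0}\varepsilon_d(n)>0$.

Given a nonempty $S\notin\mathcal Z$, place the standard sets so that their first site is in $S$ and their second is not. Then $e(S\cap I_n)\ge\eta$ for $1\le n\le n_0$. By Eqs. (2) and (7) and attractiveness, every edge of the path $S\cup I_n$ has conductance at least $\mu(S)c_*e^{2\beta\eta}$. The path ends at a larger set of lower energy, so it can be repeated until it reaches $\mathcal Z$.

Equation (3) therefore gives $\mu(S)q(S)=O(e^{-2\beta\eta})$ for nonempty $S$ with $e(S)\le0$. For all other nonempty $S$ we have $\mu(S)\to0$, so the sum in Eq. (3) tends to 1. Following $I_n$ up to $n_0$ and then continuing as above shows that ${\rm cap}(\emptyset,\mathcal Z)$ is at least a constant times $c_*$. ∎

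Inserting the rates gives, in every dimension and for every $\Delta\ge0$,
$$\Gamma_{\rm OSD}=E^*+\Delta-{\rm dist}(h,2\mathbb Z),\qquad\Gamma_{\rm TDA}=E^*+\max\{0,\ \Delta-{\rm dist}(h,2\mathbb Z)\}.\tag{8}$$
For $d=2$ and $1<h<4$, these formulas reproduce all the linear pieces tabulated in Ref. [7]. For the soft Glauber dynamic we get $\Gamma=E^*+2h$, as found for $d=2$ in Ref. [6].

### B. The prefactor

From now on $0<h<1$. Then $g=g_0$ is the rate of growth at a kink, and $s=s_1$ is the rate at which a knob is removed.

A box $B$ with sides $b_u$ has energy $|B|(\sum_u2/b_u-h)$. For $r\ge2$, let $F_r$ be the smallest $(r-1)$-dimensional quasi-cube with $e(F_r)\le0$. Its longest side is $\ell_r=\lceil2(r-1)/h\rceil$, and we let $a_r$ be the number of sides of that length. Since $h<1$,
$$\ell_2\ge3,\qquad\ell_r\ge\ell_{r-1}+2.$$

Let $Q_r=F_r\times[\ell_r-1]$, where $[n]=\{1,\dots,n\}$, and let $Q_1$ be a single site. The energy of the $r$-dimensional quasi-cubes increases strictly up to $Q_r$ and never increases afterward. By Eq. (4), $\varepsilon_r$ therefore first attains its maximum $\gamma_r$ at $n_r$, where
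$$n_r=\sum_{u\le r}|Q_u|,\qquad\gamma_r=\sum_{u\le r}e(Q_u).$$
In particular $\gamma=\gamma_d$.

We call $r$ *resonant* if $e(F_r)=0$. In that case the boxes $F_r\times[n]$ with $n\ge\ell_r$ all have the energy of $Q_r$, and we call them *neutral*. For any $r$, a *plateau box* is a neutral box or a copy of $Q_r$. A *face layer* of a box is the layer of outside sites adjacent to one of its faces.

We define recursively a conductance $K_r(D)$ for filling an $r$-dimensional box $D$. For a row of $n$ sites, $K_1=\kappa(n)$, where
$$\kappa(n)=\frac{2sg}{s+g}+(n-2)\frac{2sg}{s+2g}.\tag{9}$$
For $r\ge2$, form a network whose nodes are a source, a sink, and the neutral boxes in $D$. All copies of $Q_r$ are identified with the source. Each plateau box $B\subset D$ and each of its face layers $G\subset D$ with $e(G)\le0$ supply a link of conductance $K_{r-1}(G)$. This link runs from $B$ to $B\cup G$ if $e(G)=0$, and from $B$ to the sink if $e(G)<0$. Then $K_r(D)$ is the conductance between source and sink.

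If $r$ is not resonant, all the links are in parallel, and
$$K_r(D)=2(a_r+1)\,K_{r-1}(F_r)\times\#\{\text{copies of }F_r\times[\ell_r]\text{ in }D\}.\tag{10}$$

At the top level, $D$ is the whole lattice. By symmetry, neutral boxes of equal length have equal voltage, so the network is a ladder. Write $F,\ell,a$ for $F_d,\ell_d,a_d$. Counting orientations, the conductance per site is
$$\mathcal K=2d\binom{d-1}{a}\frac{K_{d-1}(F)}{\rho}.\tag{11}$$
Here $\rho=1$ if $d$ is not resonant, and otherwise
$$\rho=1+\cfrac1{u_\ell+\cfrac1{1+\cfrac1{u_{\ell+1}+\cfrac1{1+\cdots}}}}.\tag{12}$$
The $u_n$ describe escape by growth on a side face. Let $F^{k\to n}$ be $F$ with one side of length $k$ changed to $n$. Then
$$u_\ell=\frac{d-1-a}{a+1}\,\frac{K_{d-1}(F^{\ell-1\to\ell})}{K_{d-1}(F)},$$
$$u_n=\frac{aK_{d-1}(F^{\ell\to n})+(d-1-a)K_{d-1}(F^{\ell-1\to n})}{K_{d-1}(F)}\qquad(n>\ell).$$

**Theorem 2.** *Let $d\ge2$ and $0<h<1$. Let the dynamic be attractive, with $g_1=o(g)$ or $g_{-1}=O(g)$. Then*
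$$\lim_{L\to\infty}\limsup_{\beta\to\infty}\left|\mathcal K\,e^{-\beta E^*}\langle\tau\rangle-1\right|=0.$$
*If $d$ is not resonant, the inner limit vanishes for every sufficiently large $L$.*

The constant-adsorption dynamic satisfies the second alternative, and all the other dynamics of Sec. II satisfy the first. Because $\mathcal K$ is homogeneous in $(s,g)$, the prefactor is $A=1/\mathcal K$ evaluated with the limiting $\kappa$ of Table I.

**Table I.** Results for $0<h<1$. The factor $e^{-\beta(\Gamma-E^*)}$ has been removed from $\kappa$. The last column refers to Eq. (13).

| Dynamic | $\Gamma-E^*$ | $\kappa(n)$ | $x$ |
|---|---|---|---|
| Metropolis, Glauber, TDA with $\Delta<h$ | $0$ | $(2n-1)/3$ | $\ell-1/2$ |
| TDA with $\Delta=h$ | $0$ | $(3n-2)/6$ | $\ell-2/3$ |
| OSD, TDA with $\Delta>h$ | $\Delta-h$ | $2(n-1)$ | $\ell-1$ |
| Soft Glauber | $2h$ | $n$ | $\ell$ |
| Constant adsorption | $0$ | $2(n-1)$ | $\ell-1$ |

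*Square lattice.* Here $\ell=\lceil2/h\rceil$ and $A=\rho/[4\kappa(\ell)]$. Off resonance the Glauber value is $3/(8\ell-4)$, in agreement with Refs. [4,12].

At $h=2/\ell$ we have $u_\ell=0$ and $u_n=1+(n-\ell)/x$ for $n>\ell$, where $x=\ell-1+g/(s+g)$. The ladder voltages relative to the sink obey $\varphi_{n-1}+\varphi_{n+1}=(2+u_n)\varphi_n$ for $n>\ell$. This is the Bessel recurrence, whose bounded solution is $\varphi_n\propto J_{3x+n-\ell}(2x)$. Since $\rho=1+\varphi_\ell/(\varphi_\ell-\varphi_{\ell+1})$, we obtain for every $\ell\ge3$
$$A=\frac1{4\kappa(\ell)}\left[1+\frac{J_{3x}(2x)}{J_{3x}(2x)-J_{3x+1}(2x)}\right].\tag{13}$$
As $\ell\to\infty$, Eq. (12) shows that the bracket tends to $(3+\sqrt5)/2$ for every dynamic.

The field $h=1$ is outside Theorem 2, because the critical trimer has two knobs. It nevertheless offers a consistency check. Using the same ladder for constant adsorption, with the first link changed to $4g$, gives
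$$A=\frac14+\frac{J_3(2)}{8[J_3(2)-J_4(2)]}\approx0.4198.$$
Reference [11] reports $0.4167$ and $0.4190$ from clusters of up to eight and nine sites.

*Cubic lattice.* Put $\ell=\ell_3$ and $\lambda=\ell_2$. If neither level is resonant, Eqs. (10) and (11) give
$$\frac1A=\begin{cases}24(\ell-\lambda+1)^2\kappa(\lambda),&F_3=\ell\times\ell,\\48(\ell-\lambda+1)(\ell-\lambda)\kappa(\lambda),&F_3=\ell\times(\ell-1).\end{cases}$$
These values count all positions of the two-dimensional nucleus on a face. They differ from the Metropolis expression in the preprint of Ref. [3].

At the resonances $h=4/\ell$ with $\ell$ odd, $u_n$ is again linear in $n$. The same recurrence gives
$$A=\frac1{24\lambda^2\kappa(\lambda)}\left[1+\frac{J_{2\lambda}(\lambda)}{J_{2\lambda}(\lambda)-J_{2\lambda+1}(\lambda)}\right].$$

### C. Droplets of minimal perimeter

A *tower* of level $r\ge2$ is a union $R=(B_d,\dots,B_r)$ of boxes with all sides at least 2. The box $B_u$ is $u$-dimensional and lies in a host $D_u$. Here $D_d=\mathbb Z^d$, and $D_{u-1}$ is a face layer of $B_u$ inside $D_u$. The perimeter and energy of a tower are the sums of those of its boxes. We shall use two elementary facts.

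(T1) Every site of $R$ has at least $d$ neighbors in $R$.

(T2) For a site outside $R$, at most one lattice line through it meets any given box, so it has at most one neighbor in each box. It has a neighbor in every box exactly when it lies in a face layer of $B_r$ inside $D_r$. This follows by induction, because different face layers of a box are never adjacent.

Next, cut a set $S\subset\mathbb Z^r$ into slices of sizes $m_t$ along one axis. Then
$$P(S)\ge\sum_tp_{r-1}(m_t)+2\max_tm_t.\tag{14}$$
Equality is attained by stacking standard sets of the same sizes in decreasing order [14]. In a minimizer, therefore, every slice is a minimizer, lines along the axis meet the set in intervals, and a largest slice equals the projection. Equation (14) also shows that $p_r(n)>p_{r-1}(n)$ for $n>0$.

**Lemma 1.** *If $R$ is a tower of level $r$ and $S\neq\emptyset$ is disjoint from it, then $P(R\cup S)\ge P(R)+p_{r-1}(|S|)$. Equality requires $S$ to be a minimizer in one face layer of $B_r$ inside $D_r$.*

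*Proof.* Partition the complement of a box $B$ into $(d-1)$-dimensional pieces $\Pi$, as follows. Group the sites by the last coordinate that is outside the range of $B$, and by the value of that coordinate. For any $U\supset B$,
$$P(U)\ge P(B)+\sum_\Pi P_{d-1}(U\cap\Pi),\tag{15}$$
where $P_{d-1}$ is the perimeter within the hyperplane of $\Pi$. Indeed, the lines that meet $B$ supply at least $P(B)$ boundary bonds. Any other line runs parallel to at most one piece that it meets, and it meets that piece in an interval.

Number the axes so that the normal of $D_{d-1}$ comes first. Then $D_{d-1}$ is one of the pieces, and we can repeat the argument inside it. This splits $S$ into parts of dimension at least $r-1$, whose perimeters sum to at most $P(R\cup S)-P(R)$.

Strict subadditivity and monotonicity in the dimension give the inequality. Equality requires a single part, which is a minimizer in an $(r-1)$-dimensional plane. Each of its sites must then have $d-r+1$ neighbors in $R$. Since minimizers are connected, (T2) completes the proof. ∎

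Call a tower *tapered* if its boxes are quasi-cubes and all sides of each box are shorter than all sides of the preceding one. By Eq. (4), tapered towers are minimizers. For dimensions up to three, results like part (a) below are due to Alonso and Cerf [15].

**Lemma 2.** *Let $r\ge2$.*

*(a) A minimizer in $\mathbb Z^r$ that has the volume of a tapered tower is a tower of boxes of the same shapes.*

*(b) Let $Q$ be an $r$-dimensional quasi-cube, and let $0\le m<\alpha,\alpha'<|Q|$ with $\alpha+\alpha'=|Q|+m$. Then*
$$p_r(\alpha)+p_r(\alpha')\ge p_r(|Q|)+p_r(m).$$
*The inequality is strict if $m=0$, or if $m$ is the volume of a tapered tower whose first box has all sides shorter than all sides of $Q$.*

*Proof.* For $r=2$, part (a) holds because a set with projections of sizes $b,b'$ has at most $bb'$ sites and perimeter at least $2(b+b')$. We now proceed by induction.

*Part (a) implies part (b) in the same dimension.* Place $I_\alpha$ in one corner of $Q$ and an inverted copy of $I_{\alpha'}$ in the opposite corner. Neither set contains the other. By Eq. (2), replacing $\alpha,\alpha'$ by the sizes of the union and intersection does not increase the left side. Repeat this until the union is $Q$. The intersection $V$ then has $m$ sites, which proves the inequality.

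Equality would require $V$ to be a minimizer and $Q\setminus V$ to be disconnected. This is impossible for $m=0$. Otherwise $V$ is a tower by (a). Its bounding box is shorter than $Q$ in at least two directions, so the complement of that box in $Q$ is connected. Any remaining site of $Q\setminus V$ lies in the face layer that carries the later boxes. By (T2), it lies on a line that misses $V$. This line is parallel to the layer, so it leaves the bounding box within $Q$. Hence $Q\setminus V$ is connected.

*Dimension $r-1$ implies part (a) in dimension $r$.* Let $C$ be the first box of the tapered tower and let $|C|+m$ be its volume. By Lemma 1 and the induction hypothesis, a minimizer of this volume that contains a copy of $C$ is a tower of the required kind. Call two minimizers *linked* if, each sliced along some axis, they have the same slice sizes up to order.

We first show that every minimizer is joined by a chain of links to one containing $C$. Among the minimizers joined to a given one, choose $S$ to contain the largest possible quasi-cube $Q$, and suppose that $Q$ is smaller than $C$. Pushing the sites toward the origin along one axis does not raise the perimeter, and it preserves the slice sizes along the other axes. We may therefore take $S$ to be a down-set with $Q$ in its corner.

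Let $G$ be a largest face of $Q$. Every slice of $S$ that misses $Q$ has fewer than $|G|$ sites. Otherwise, if $Q$ has side $k$ along that axis, the stack of standard slices would contain $G\times[k+1]$ and hence a larger quasi-cube. Equation (15) thus gives
$$P(S)\ge P(Q)+\sum_ip_{r-1}(\alpha_i),\qquad\alpha_i<|G|.$$

Merge the nonzero $\alpha_i$ two at a time. Whenever a sum reaches $|G|$, add a layer to $Q$, update $G$, and keep the remainder. By (b) and subadditivity, the right side never increases.

Stop when $Q$ has become $C$. The remaining numbers sum to $m$, and minimality of $S$ allows at most one of them to be nonzero. The last merge therefore left a remainder of $0$ or $m$, and it was strict by (b). This gives $P(S)>p_r(|S|)$, a contradiction.

It remains to show that a minimizer $S$ linked to the tower contains $C$. Write $C=G\times[k]$ along the slicing axis. If the largest slices of the tower are copies of $G$, then $k$ consecutive slices of $S$ equal its projection. This projection is a copy of $G$ by (a), as required.

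Otherwise the axis is parallel to the second box, and there are exactly $k$ slices. Each slice of the tower consists of sections of the first few boxes, possibly followed by some of the later boxes in their entirety. Every slice that is not largest is therefore a tapered tower with first box $G$. At least one such slice exists, because the second box is shorter than $C$.

By (a), the corresponding slices of $S$ contain copies of $G$, and these all lie in the largest slice. By tapering, the largest slice has fewer sites than $G$ plus a smallest face of $G$, so it contains only one copy. Hence $S\supset G\times[k]$. ∎

A tower of level 2 made of plateau boxes is *protocritical*. Its energy is $\gamma-2+h$.

A *well* is a tower $R=(B_d,\dots,B_r)$ in which $B_d,\dots,B_{r+1}$ are plateau boxes and $B_r$ is either neutral or a *dead end*. A dead end is a copy of $Q_r$ together with a face layer of positive energy. In both cases $B_r=G\times[n]$, where $G$ is a quasi-cube with $e(G)\ge0$ and $n$ is at least the longest side of $G$. Removing an end layer $G$ leaves a plateau box. For a well we write
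$$\nu=n_{r-1}<|G|,\qquad e_0=\gamma-\gamma_{r-1},$$
so that $e(R)=e_0+e(G)$.

**Lemma 3.** *Let $S$ be a well $R$ with $\delta$ sites removed. If $\delta<|G|$, then*
$$P(S)\ge P(R)-\psi(\delta),\qquad\psi(\delta)=p_{r-1}(|G|)-p_{r-1}(|G|-\delta).$$
*Equivalently, $e(S)\ge e_0+\varepsilon_{r-1}(|G|-\delta)$. If $r=2$, then also $P(S)\ge P(R)-2$ for $\delta=|G|$ and $\delta=|G|+1$. For $\delta=|G|-\nu+1$, equality requires $S$ to be protocritical.*

*Proof.* We have $P(S)\ge\sum_uP_u(S\cap B_u)$, where $P_u$ is the $u$-dimensional perimeter. It suffices to bound the saving in each box.

For $r=2$, the saving is at most twice the number of complete lines removed from the boxes. Lines in $B_2$ have at least $|G|$ sites, and lines in the other boxes have more. Any two lines cover at least $|G|+2$ sites. This gives the inequalities. Equality at $\delta=|G|$ requires the removal of an end row of $B_2$.

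For $r\ge3$, every box has the form $B_u=G_u\times[n]$, with $G_u$ a quasi-cube and $n$ at least the longest side $k$ of $G_u$. Define $\psi_u$ from $G_u$ as $\psi$ was defined from $G$. By Lemma 2(b), $\psi_u$ is superadditive.

Suppose that $\delta_u$ sites are missing from $B_u$, of which $\delta'$ are missing from its $k$ largest slices. The box $G_u\times[k]$ is a quasi-cube whose last layer is $G_u$. Equations (14) and (4) therefore bound the saving from these $k$ slices, including the term $2\max m_t$, by $\psi_u(\delta')$. A further slice missing $y$ sites saves at most $\psi_u(y)$. The total saving in $B_u$ is thus at most $\psi_u(\delta_u)$.

For $u>r$, repeated use of Eq. (4) gives
$$\psi_u(\delta_u)=p_{r-1}(|G'|)-p_{r-1}(|G'|-\delta_u),$$
where $G'$ is an $(r-1)$-dimensional quasi-cube with all sides longer than $\ell_r$. Lemma 2(b) with $Q=G'$ gives $\psi_u(\delta_u)+\psi(y)\le\psi(\delta_u+y)$. Adding the boxes one at a time proves the inequality.

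Finally, $\nu-1$ is the volume of the tapered tower $(Q_{r-1},\dots,Q_2)$. When $|G|-\delta=\nu-1$, the last use of Lemma 2(b) would be strict. Equality therefore allows only $B_r$ to be eroded. If $n>k$, it likewise allows only one slice to be eroded. This must be an end slice, and it is a tower by Lemma 2(a). If $n=k$, Lemma 2(a) applies directly to $S\cap B_r$. ∎

### D. Reduction to the network

We now prove Theorem 2. It suffices to work along subsequences on which $s\le g$ throughout or $s>g$ throughout, and on which $g_1/g$ and all ratios $c/c_*$ converge in $[0,\infty]$.

An edge is *negligible* if $c=o(c_*)$. By Eqs. (5)–(7), an edge with both energies above $\gamma$ is negligible, while one with both energies below $\gamma$ has $c\gg c_*$. If $d$ is resonant, we keep only towers whose first box has length at most a large cutoff $M$, with $L$ large compared with $M$.

*Gates and links.* A *gate* is a configuration $T+x$ with $T$ protocritical and $x$ of class 1. It has energy $\gamma$. By (T2), $x$ lies in a row $D_1$ along $B_2$. The only sites of class $j\le0$ for the gate are the one or two neighbors of $x$ in that row, which have class 0. Adding one of them gives a *dimer*, of energy $\gamma-h$.

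A gate determines $x$, by (T1). It also determines the boxes of $T$, because $B_d$ is the unique largest box in $T$. To see this, let $n\ge\ell_d-1$ be the height of $B_d$ below $D_{d-1}$. Some side of $B_{d-1}$ is at most $\ell_d-2$. By induction, a box in $T$ that meets $D_{d-1}$ has volume at most
$$(n+1)|B_{d-1}|\le(n+1)\frac{\ell_d-2}{\ell_d-1}|D_{d-1}|<|B_d|.$$
The same argument applies to wells.

Form a reduced network whose nodes are the source, the sink, and the wells. Each pair $(T,D_1)$ supplies a link of conductance $\kappa(|D_1|)$, with the following ends.

- Its *inner node* is obtained by deleting the last boxes of $T$ for as long as they are copies of $Q_u$. The empty set is the source.
- Its *outer node* is $(B_d,\dots,B_{r+1},B_r\cup D_{r-1})$, where $r$ is the smallest index with $e(D_{r-1})\ge0$. If there is no such index, it is the sink.

The links that share $B_d,\dots,B_r$ and $D_{r-1}$ form a two-terminal subnetwork. Those subnetworks with $e(D_{r-1})>0$ lead only to a dead end and carry no current. By induction on $r$, the reduced network is thus equivalent to the nested network of Sec. III B.

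*Lower bound on the capacity.* The tower $T$ is joined to its inner node by a path with energies below $\gamma$. One simply builds the deleted boxes in standard order.

Each dimer is likewise joined to its outer node. First complete the row. Whenever a completed layer has $e(D_{r-1})<0$, the box $B_r\cup D_{r-1}$ has energy below $e(Q_r)$ and contains a copy of $F_r\times[\ell_r]$. All its further face layers then have nonpositive energy.

Each such layer can be filled with an excess energy of at most $\gamma_{r-1}$. For a row this is immediate. In higher dimensions, follow the standard sets to a cube of side $\ell_{r-1}$ and then add layers inductively. Thus $D_r$ can be filled below energy $\gamma$. For $r=d$ we continue until $\mathcal Z$ is reached.

A gate with $\omega$ dimers has series conductance $e^{-2\beta\gamma}s\omega g/(s+\omega g)$, as in the saddle formula of Ref. [3]. Summing over a row gives $e^{-2\beta\gamma}\kappa(|D_1|)$.

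Now route the unit current of the reduced network through the gates and along the paths just described, omitting links that lead beyond the cutoff. The paths dissipate only $o(1/c_*)$. Hence the capacity is asymptotically at least $e^{-2\beta\gamma}$ times the conductance of this network.

*Cuts.* For the upper bound, let $\mathcal A$ be one of three families, with a volume $v$ and an energy $\gamma'$:

- all configurations, with $v=n_d-1$ and $\gamma'=\gamma$;
- all supersets of a well $R$, with $v=|R|+\nu-1$ and $\gamma'=\gamma+e(G)$;
- all subsets of $R$, with $v=|R|-|G|+\nu-1$ and $\gamma'=\gamma$.

By Eq. (4) and Lemmas 1–3, members of $\mathcal A$ with $v-1$, $v$, and $v+1$ sites have energies at least
$$\gamma'-2+2h,\qquad\gamma'-2+h,\qquad\gamma',$$
respectively. Equality at volume $v$ holds only for certain level-2 towers $T$, which are protocritical if $\gamma'=\gamma$. Since perimeters are even, all other members of volume $v$ have energy at least $\gamma'+h$.

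Define $\mathcal J\subset\mathcal A$ as follows.

- If $s\le g$, it consists of the members with fewer than $v$ sites, the towers $T$, and the members $T+x$ with $x$ of class at least 2.
- If $s>g$, it consists of the members with at most $v$ sites and all the members $T+x$.

Call an edge *essential* if it joins a protocritical tower to one of its gates when $s\le g$, or a gate to a larger configuration when $s>g$. We claim that every edge of $\mathcal A$ leaving $\mathcal J$ has
$$c=O\!\left(c_*e^{-2\beta(\gamma'-\gamma)}\right),\tag{16}$$
and that it is negligible unless it is essential.

By (T1) and Eq. (2), removing a site of $T$ from any superset of $T$ raises the energy by at least $h$. By (T2), adding a site to $T+x$ lowers the energy by at most $h$. If $x$ has class at least 2, then $T+x$ and all its neighbors other than $T$ consequently have energy above $\gamma'$. The edges between them are negligible and satisfy Eq. (16).

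For $s\le g$, Eq. (5) bounds the edges from volume $v-1$ to the other members of volume $v$ by $se^{-2\beta(\gamma'+h)}$. For $s>g$, Eq. (6) bounds the edges from those members to volume $v+1$ by $ge^{-2\beta(\gamma'+h)}$. The remaining edges leaving $\mathcal J$ have $c\le\min(s,g)e^{-2\beta\gamma'}$, and they are essential if $\gamma'=\gamma$. This proves the claim.

*Cells.* Let $\mathcal J^+$ and $\mathcal J^-$ be the sets just constructed for the supersets and subsets of a well $R$. Its *cell* is
$$\mathcal X_R=\{S:\ S\cup R\in\mathcal J^+,\ S\cap R\notin\mathcal J^-\}.$$
It contains $R$.

Counting lines shows that a nonempty proper subset of a box of nonnegative energy has positive energy. Thus $\varepsilon_{r-1}(n)>0$ for $0<n<|G|$. For $S\in\mathcal X_R$, Lemmas 1 and 3 now give
$$e(S\cup R)\ge e(R),\qquad e(S\cap R)\ge e_0.\tag{17}$$
The first inequality is strict unless $S\subset R$. The second is strict unless $S\supset R$ and $e(G)=0$. (If $r=2$ and $|G|$ sites are missing, then $S\cap R$ is not protocritical, and its energy is at least $e_0+2$.)

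Consider an edge $(S,S+x)$ with exactly one endpoint in the cell. If $x\notin R$, Eq. (2) and the monotonicity of $g_j$ give
$$c(S,S+x)\le c(S\cup R,\,S\cup R+x)\;e^{-2\beta[e(S\cap R)-e(R)]}.$$
If $x\in R$, Eq. (2) and the monotonicity of $s_j$ give
$$c(S,S+x)\le c(S\cap R,\,S\cap R+x)\;e^{-2\beta[e(S\cup R)-e(R)]}.$$
The edges on the right cross the boundaries of $\mathcal J^+$ and $\mathcal J^-$, respectively. By Eqs. (16) and (17), the original edge is negligible unless it coincides with the edge on the right. Hence every edge leaving a cell is negligible or essential.

Define the *signature* of a configuration to be the list of cells that contain it, together with whether it belongs to the set $\mathcal J$ of the first family. The signature can change only across negligible or essential edges. In particular, a protocritical tower has the signature of its inner node, and a dimer has the signature of its outer node.

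Different nodes have different signatures. To see this, suppose that a well $R$ of level $r$ lies in the cell of a well $R'$ of level $r'$. Equations (2) and (17) give $e(R)\ge\gamma-\gamma_{r'-1}$. For $r\ge3$, all sides of $G$ exceed $\ell_{r-1}$, so $e(G)<e(Q_{r-1})$ and $e(R)<\gamma-\gamma_{r-2}$. Therefore $r\le r'$.

If $r=r'$, then $\delta=|R\setminus R'|\le\nu<|G|$. Lemma 1, Eq. (2), and Lemma 3 give
$$p_{r-1}(\delta)\le P(R\cup R')-P(R')\le P(R)-P(R\cap R')\le\psi(\delta).$$
Strict subadditivity forces $\delta=0$, so $R\subset R'$. Two wells with the same signature lie in each other's cells and are therefore equal.

The empty set and the configurations in $\mathcal Z$ lie in no cell, and they are distinguished by $\mathcal J$. The argument just given also shows that the boxes $F_d\times[M+1]$ have the signature of $\mathcal Z$. For the upper bound we identify them with the sink.

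*Upper bound on the capacity.* Let $V$ be the voltage in the reduced network, equal to 0 at the source and 1 at the sink. Set $f(S)$ equal to the voltage of the node with the same signature as $S$, or to 0 if there is no such node. On a gate with $\omega$ dimers, set instead
$$f=\frac{sV_{\rm in}+\omega gV_{\rm out}}{s+\omega g}.$$
Edges that touch no gate contribute $o(c_*)$ to $\sum c\,(\nabla f)^2$. The edges joining the gates to their towers and dimers contribute exactly $e^{-2\beta\gamma}$ times the conductance of the reduced network. Two other kinds of edges meet a gate $Y=T+x$.

The first kind removes a site of $T$, and has $c\le e^{-2\beta\gamma}s_0=ge^{-2\beta(\gamma+h)}$. This is negligible if $s>g$. If $s\le g$ and the edge is not negligible, its other endpoint has the signature of $Y$, which is that of the dimers. The voltage drop is then at most $s/g$, and the contribution is $O(c_*e^{-2\beta h})$.

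The second kind adds a site $z$ of class at least 1, and has $c\le e^{-2\beta\gamma}g_1$. Since $g_1=o(s)$, this is negligible if $g_1=o(g)$.

If instead $g_1/g$ has a positive limit, then $s/g\to\infty$, and $g_{-1}=O(g)$ by hypothesis. The configuration $Y+z$ has energy at least $\gamma+2-h$, and every site outside it has class at least $-1$. All its edges are therefore negligible, except those to gates of the same $T$. We redefine $f(Y+z)=V_{\rm in}$. The drop across these edges is $O(g/s)$, so they also contribute $o(c_*)$.

The upper and lower bounds now agree, apart from the cutoff. They correspond to terminating Eq. (12) with a short circuit and with an open circuit, respectively.

Enlarging a box only adds links to its network, so $K_{d-1}$ is increasing and $u_n\ge1$ for $n>\ell$. Each map $z\mapsto[u_n+(1+z)^{-1}]^{-1}$ thus contracts distances on $z\ge0$ by a factor of at least 4. Both terminations converge to $\rho$ as $M\to\infty$, uniformly in $s/g$. Together with Theorem 1, this proves Theorem 2. ∎

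## IV. SUMMARY AND CONCLUSIONS

For attractive dynamics, the low-temperature lifetime is governed by two rates: that of undoing the last step up to the saddle, and that of the first step beyond it. The smaller of the two fixes $\Gamma$ in every dimension. In weak fields, under the condition of Theorem 2, their ratio fixes the prefactor through the single function $\kappa$. This proves the prediction of Ref. [7] that both $\Gamma$ and $A$ depend on the dynamic on the cubic lattice, and it gives their values.

The weak-field behavior of the Arrhenius dynamics cannot be extrapolated from stronger fields. For $1<|H|<2$, the slow step of the OSD is the formation of the knob. For $|H|<1$, it is the growth of the knob into a dimer. The TDA switches from Glauber behavior to OSD behavior at $\Delta=|H|$.

At resonant fields, the droplet wanders among boxes of equal energy before it escapes. The resulting network gives the exact heights of the peaks in the prefactor, in closed form on the square lattice.

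We have not determined the prefactor for $|H|\ge1$, where the boxes of a critical droplet need not be tapered. Nonattractive dynamics and the multidroplet regime also remain outside the present results.
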